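\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{\Large\bf Linear Estimation of a Scale Parameter\\
using Dyadic Spacings of Partial Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Suppose that an i.i.d.\ sample of size $n$ from a location-scale family is
observed only through its partial maxima. Papadatos (2012) proved that the
BLUE (best linear unbiased estimator) of the scale parameter has variance
$O(1/\log n)$, provided that the partial maxima spacings are negatively
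correlated and the upper tail satisfies a von Mises-type condition. We give
a short, elementary proof, based on the increments of the maximum between the
times $1,2,4,8,\ldots$. By symmetry, the correlations of these increments
decay geometrically for every parent distribution with finite variance, and
one change of variable bounds their coefficients of variation. The proof
needs no negative correlation hypothesis, and it allows a wider range of tails.
\end{abstract}

\section{Introduction}\label{sec1}

When only the best performance to date is kept on record, an i.i.d.\ sample
$X_1^*,\ldots,X_n^*$ reaches the statistician in the form
\begin{equation}\label{data}
X^*_{1:1}\le X^*_{2:2}\le\cdots\le X^*_{n:n},
\qquad X^*_{k:k}=\max\{X_1^*,\ldots,X_k^*\}.
\end{equation}
In a location-scale family, the least squares method of Lloyd (1952) applies
to such data and yields BLUEs of both parameters; see Tryfos and Blackmore
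(1985). For a continuous parent, however, (\ref{data}) contains only about
$\log n$ distinct values, and these estimators need not be consistent.

The main result of Papadatos (2012, Theorem 5.2) is that the scale BLUE has
variance $O(1/\log n)$ under two hypotheses. One is a von Mises-type condition
at the upper end-point of the support. The other is that the parent belongs to
the class NCP, that is, distinct spacings $X^*_{k+1:k+1}-X^*_{k:k}$ have
non-positive covariance. His proof, the only one known to us, derives the
second moments of the spacings as double integrals from Hoeffding's identity.
It then establishes two-sided estimates for beta-type integrals with
logarithmic factors, and applies them separately in two ranges of the tail
parameters. To use the theorem one must also verify the NCP property. He does
this for log-concave distributions by means of the Markov property of the
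maxima, Pr\'ekopa's theorem and quadrant dependence.

We keep his plan of comparing the BLUE with an explicit combination of
spacings, and also his device of cutting off the body of the distribution and
changing variable in the tail. The simplification comes from using the
\emph{dyadic} spacings $X^*_{2k:2k}-X^*_{k:k}$, $k=1,2,4,\ldots$. There are
about $\log_2 n$ of them, and their correlations are always summable
(Lemma \ref{lem2}). It is therefore enough to bound their coefficients of
variation, which amounts to comparing the integral of one function with the
integral of its square root (Lemma \ref{lem1}). The resulting
Theorem \ref{main} contains the theorem of Papadatos and makes no reference
to NCP.

The correlation bound is an instance of a known phenomenon. Dembo, Kagan and
Shepp (2001) showed that the maximal correlation of nested sums of $m\le n$
i.i.d.\ variables is $\sqrt{m/n}$; see Guo and Zhang (2019) for symmetric
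functions, and Chang and Chen (2024, Proposition 5.5) for minima. For us one
sample size always divides the other. The bound then reduces to the
Cauchy--Schwarz inequality, and we prove it directly.

\section{Linear estimators from partial maxima}\label{sec2}

Throughout, $X_1,X_2,\ldots$ are i.i.d.\ with a known, non-degenerate d.f.\ $F$
of finite variance, and $X_{k:k}=\max\{X_1,\ldots,X_k\}$. The observations are
(\ref{data}), with $n\ge2$ and $X_i^*=\theta_1+\theta_2X_i$, where
$\theta_1\in\R$ and $\theta_2>0$ are unknown.

A linear estimator is a statistic $\sum_{k=1}^n c_kX^*_{k:k}$ with constant
coefficients. The partial maxima BLUE of $\theta_2$, denoted by $L_2$, is the
one of least variance among those that are unbiased for $\theta_2$. Its
explicit form will not be needed. We use only that
\begin{equation}\label{blue}
\Var[L_2]\le\Var[U]
\quad\text{for every linear unbiased estimator $U$ of $\theta_2$.}
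\end{equation}

\section{Scale estimation and dyadic spacings}\label{sec3}

For $j=0,1,\ldots$ and $k=2^j$, put
\[
W_j=X_{2k:2k}-X_{k:k},\qquad W_j^*=X^*_{2k:2k}-X^*_{k:k}=\theta_2W_j .
\]
Let $m_j$ and $s_j$ be the mean and the standard deviation of $W_j$. Both are
finite, since $F$ has finite variance. Neither lemma of this section requires
any further assumption on $F$.

\begin{lem}\label{lem1}
Let $k=2^j$ and $p_k(x)=F^k(x)(1-F^k(x))$. Then
\begin{equation}\label{moments}
m_j=\int_{-\infty}^{\infty}p_k(x)\,dx>0,\qquad
s_j\le\int_{-\infty}^{\infty}\sqrt{p_k(x)}\,dx .
\end{equation}
\end{lem}

\begin{proof}
We have $W_j=\int I(X_{k:k}\le x<X_{2k:2k})\,dx$, and the event in the
indicator has probability $F^k(x)-F^{2k}(x)=p_k(x)$. Taking expectations gives
$m_j$, which is positive because $0<F<1$ on some interval. Minkowski's
integral inequality gives $s_j\le(\E[W_j^2])^{1/2}\le\int\sqrt{p_k(x)}\,dx$.
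\end{proof}

With $N=\lfloor\log_2 n\rfloor$, the spacings $W_0^*,\ldots,W_{N-1}^*$ are
observed, and
\begin{equation}\label{U}
U_n=\frac1N\sum_{j=0}^{N-1}\frac{W_j^*}{m_j}
\end{equation}
is a linear unbiased estimator of $\theta_2$.

\begin{lem}\label{lem2}
{\rm (i)} For $0\le i<j$, we have
$|\Cov[W_i,W_j]|\le 2^{-(j-i-1)/2}s_is_j$.

\noindent{\rm (ii)} With $v_j=s_j/m_j$,
\begin{equation}\label{bound}
\Var[L_2]\le\Var[U_n]\le\frac{8\theta_2^2}{N^2}\sum_{j=0}^{N-1}v_j^2 .
\end{equation}
\end{lem}

\begin{proof}
(i) Cut $X_1,\ldots,X_{2^j}$ into $r=2^{j-i-1}$ consecutive blocks of length
$2^{i+1}$. The spacing $W_i$ is a function of the first block. Applying the
same function to each block gives i.i.d.\ variables $V_1=W_i,V_2,\ldots,V_r$.
Interchanging two blocks changes neither the law of the sample nor the value
of $W_j$, so all the $V_l$ have the same covariance with $W_j$. By the
Cauchy--Schwarz inequality,
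\[
r\,|\Cov[W_i,W_j]|=|\Cov[V_1+\cdots+V_r,\,W_j]|\le\sqrt r\,s_is_j .
\]
(ii) The first inequality is (\ref{blue}). For the second, use (i) and
$2v_iv_j\le v_i^2+v_j^2$. With $i,j$ ranging over $0,\ldots,N-1$,
\[
\Var\Big[\sum_j\frac{W_j}{m_j}\Big]
\le\sum_jv_j^2+\sum_{i<j}2^{-(j-i-1)/2}(v_i^2+v_j^2)
\le\Big(1+2\sum_{d=0}^\infty2^{-d/2}\Big)\sum_jv_j^2,
\]
and the last bracket equals $5+2\sqrt2<8$.
\end{proof}

\section{Consistency of the scale estimator}\label{sec4}

Let $\omega=\inf\{x:F(x)=1\}\le+\infty$ be the upper end-point of the support.
The main result is the following.

\begin{theo}\label{main}
Let $F$ be non-degenerate, with finite variance and
$\lim_{x\to\omega-}F(x)=1$, and let $F$ have a derivative $f$ in a left
neighborhood of $\omega$. Suppose that, for some $\gamma<3/2$ and some
$\delta\in\R$, the function
\[
L(x)=\frac{f(x)}{(1-F(x))^{\gamma}\,(-\log(1-F(x)))^{\delta}}
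\]
satisfies
\begin{equation}\label{vm}
0<\liminf_{x\to\omega-}L(x)\le\limsup_{x\to\omega-}L(x)<\infty .
\end{equation}
Then there is a constant $C$, depending only on $F$, such that
$\Var[L_2]\le C\theta_2^2/\log n$ for all $n\ge2$. In particular, $L_2$ is
consistent.
\end{theo}

\begin{proof}
By (\ref{bound}), it suffices to show that $s_j/m_j$ stays bounded as
$j\to\infty$. Choose $x_0<\omega$ and $K\ge1$ such that $q=F(x_0)$ lies in
$[1-1/e,1)$ and $1/K\le L\le K$ on $[x_0,\omega)$. Let $k=2^j\ge1/(1-q)$. We
compare both integrals in (\ref{moments}) with
\[
a_k=k^{\gamma-1}(\log k)^{-\delta}.
\]

On $(x_0,\omega)$ substitute $t=k(1-F(x))$. This is legitimate because $f$ is
positive and locally bounded there, so that $F$ is strictly increasing and
locally Lipschitz. The range of $t$ is $(0,k(1-q))$, which contains $(0,1)$, and
\[
\Big|\frac{dx}{dt}\Big|=\frac1{kf(x)}
=\frac{a_k\,t^{-\gamma}}{L(x)}\Big(\frac{\log k}{\log(k/t)}\Big)^{\delta}.
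\]
The numbers $\log k$ and $\log(k/t)$ are at least $1$ and differ by $|\log t|$,
so each is at most $1+|\log t|$ times the other. Hence
\begin{equation}\label{jac}
\frac{a_k\,t^{-\gamma}}{w(t)}\le\Big|\frac{dx}{dt}\Big|
\le a_k\,t^{-\gamma}w(t),
\qquad\text{where } w(t)=K(1+|\log t|)^{|\delta|}.
\end{equation}
Also, $F^k(x)=(1-t/k)^k$ lies between $1-t$ and $e^{-t}$, so that
\begin{equation}\label{pk}
(1-t)(1-e^{-t})\le p_k(x)\le te^{-t}.
\end{equation}
For $x\le x_0$ we have $\sqrt{p_k(x)}\le F^{k/2}(x)\le q^{k/2-1}F(x)$, and for
$x\ge\omega$ we have $p_k(x)=0$. Inserting these bounds, (\ref{jac}) and
(\ref{pk}) in (\ref{moments}), we obtain
\begin{align*}
m_j&\ge a_k\int_0^1\frac{(1-t)(1-e^{-t})}{t^{\gamma}\,w(t)}\,dt,\\
s_j&\le a_k\int_0^\infty t^{1/2-\gamma}e^{-t/2}w(t)\,dt
+q^{k/2-1}\int_{-\infty}^{x_0}F(x)\,dx .
\end{align*}
None of the three integrals depends on $k$. The first is positive, the second
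is finite because $\gamma<3/2$, and the third equals
$\E[(x_0-X_1)^+]<\infty$. Since $q<1$, we have $q^{k/2}=o(a_k)$. Thus
$s_j/m_j$ is bounded, and the proof is complete.
\end{proof}

\begin{rem}\label{rem1}
Theorem 5.2 of Papadatos (2012) is the special case in which $F$ is also
assumed to be in NCP, and either $\delta=0$ and $\gamma<3/2$, or $\delta>0$ and
$1/2<\gamma\le1$. His Corollary 6.1 follows as well, without its hypothesis
that the density be log-concave or non-increasing. The same bound holds for
the mean squared error of the best linear invariant estimator of $\theta_2$,
because $L_2$ is itself linear and invariant.
\end{rem}

\begin{rem}\label{rem2}
In the definition of $L$, the power of the logarithm may be replaced by
$\ell(1/(1-F(x)))$, for any positive measurable function $\ell$ that is slowly
varying at infinity. Indeed, fix $0<\varepsilon<3/2-\gamma$. Potter's bound
(Bingham, Goldie and Teugels (1987), Theorem 1.5.6) provides $y_0$ such that
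$\ell(y)/\ell(z)\le2\max\{y/z,z/y\}^{\varepsilon}$ for all $y,z\ge y_0$. If
$x_0$ is chosen with $1/(1-q)\ge y_0$, then (\ref{jac}) holds with
$a_k=k^{\gamma-1}/\ell(k)$ and $w(t)=2K\max\{t,1/t\}^{\varepsilon}$. The rest
of the proof is unchanged.
\end{rem}

\section{Examples and conclusions}\label{sec5}

To apply Theorem \ref{main} to a distribution with finite variance, one has
only to inspect its upper tail. As noted by Papadatos (2012, Section 6),
condition (\ref{vm}) holds with $(\gamma,\delta)=(0,0)$ for the Power and
Negative Exponential distributions, $(1,0)$ for the Logistic and the Gumbel,
$(1,1/2)$ for the Normal, and $(1+1/a,0)$ for the Pareto with index $a>2$.
The bound $\Var[L_2]=O(1/\log n)$ also holds in the following three cases,
which his theorem does not cover.

\medskip\noindent{\bf 1. Weibull distribution with shape $c<1$.}
For $F(x)=1-\exp(-x^c)$, $x>0$, the choice $\gamma=1$, $\delta=1-1/c$ gives
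$L(x)=c$. Since negative $\delta$ is allowed, Theorem \ref{main} applies for
every $c>0$.

\medskip\noindent{\bf 2. A distribution outside NCP.}
Let $F$ be the mixture of the uniform distributions on $(0,1)$ and
$(1,1+\varepsilon)$, with weights $1/4$ and $3/4$. Then (\ref{vm}) holds with
$\gamma=\delta=0$. As $\varepsilon\to0$, the covariance of $X_{2:2}-X_{1:1}$
and $X_{3:3}-X_{2:2}$ tends, by bounded convergence, to its value for the law
with the mass $3/4$ placed at $1$. That value is $59/184320>0$ (Papadatos
(2012), Section 4), so $F$ is not in NCP for small $\varepsilon>0$.

\medskip\noindent{\bf 3. Lognormal distribution.}
Let $F(x)=\Phi(\log x)$, and write $z=\log x$ and $y=1/(1-F(x))$. As
$x\to\infty$, Mills' ratio gives $f(x)/(1-F(x))\sim ze^{-z}$ and
$z=\sqrt{2\log y}+o(1)$. Hence Remark \ref{rem2} applies, with $\gamma=1$ and
$\ell(y)=\sqrt{2\log y}\,\exp(-\sqrt{2\log y})$.

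\medskip
The proof gives the rate $1/\log n$ for the estimator $U_n$ of (\ref{U})
itself. This estimator is non-negative and uses only
$\lfloor\log_2n\rfloor+1$ of the partial maxima. Its coefficients involve only
the expected maxima under $F$, so no covariance matrix has to be computed or
inverted. Partial minima are handled by changing the sign of the data.

The order in Theorem \ref{main} cannot be improved in general, since
$\Var[L_2]\sim2\theta_2^2/\log n$ for the Uniform family (Papadatos (2012),
Section 3). Nor can the tail condition simply be omitted: Section 6 of the
same paper exhibits a density with finite variance for which $\Var[L_2]$ does
not tend to zero. The consistency of the location BLUE, also raised there, is
not addressed by the present argument.

\end{document}
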